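\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}

\let\leq=\leqslant
\let\geq=\geqslant
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Sat}{Sat}
\DeclareMathOperator{\Spec}{Spec}
\newcommand{\Fp}{\mathbb{F}_p}
\newcommand{\Zp}{\mathbb{Z}_p}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fq}{\mathfrak{q}}
\newcommand{\cA}{\mathcal{A}}

\theoremstyle{plain}
\newtheorem{MainThm}{Theorem}
\renewcommand{\theMainThm}{\Alph{MainThm}}
\newtheorem*{thm}{Theorem}
\newtheorem*{prop}{Proposition}
\newtheorem*{lem}{Lemma}

\begin{document}

\title[Nilpotent Iwasawa algebras and the Artin--Rees lemma]{Prime ideals in nilpotent Iwasawa algebras via the Artin--Rees lemma}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Ardakov classified the prime ideals in the Iwasawa algebra of a nilpotent complete $p$-valued group of finite rank over a field of characteristic $p$. The faithful ones are controlled by the centre of the group, and all of them are completely prime. We give a short proof of this theorem, for every $p$ and every such field. The non-commutative valuations, Mahler expansions and non-splitting primes of the original argument are replaced by one statement about Frobenius powers in a prime Noetherian ring, which follows from the Artin--Rees lemma.
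\end{abstract}

\setcounter{tocdepth}{1}
\maketitle
\tableofcontents

\section{Introduction}

\subsection{The prime spectrum of an Iwasawa algebra}
Fix a prime $p$ and a field $k$ of characteristic $p$. Throughout, $G$ is a complete $p$-valued group of finite rank in the sense of Lazard \cite{Laz}; we call such groups \emph{$p$-valuable}. The Iwasawa algebra of $G$ is
\[ kG = k[[G]] := \varprojlim k[G/U], \]
where $U$ runs over the open normal subgroups. Ardakov and Brown \cite[\S 6]{AB} posed several questions about its prime ideals, and Ardakov \cite{Ard} determined these ideals when $G$ is nilpotent. Our purpose is to give a simpler proof of his theorem.

\subsection{The classification}\label{Class}
For an ideal $I$ of $kG$, put $I^\dag := \{g \in G : g-1 \in I\}$, and call $I$ \emph{faithful} if $I^\dag = 1$. Write $\Spec^f(kG)$ for the set of faithful primes. An ideal $I$ is \emph{completely prime} if $kG/I$ is a domain.

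A closed normal subgroup $N$ with $G/N$ torsion-free is called \emph{isolated}. Given such an $N$, let $Z_N$ be the centre of $G/N$ and let $\pi_N : kG \to k[[G/N]]$ be the projection. For $Q \in \Spec^f(kZ_N)$ and $P \in \Spec(kG)$, set
\[ \Theta(Q) := \pi_N^{-1}\big(Q\,k[[G/N]]\big), \qquad \Psi(P) := \pi_{P^\dag}(P) \cap kZ_{P^\dag}. \]
The following is \cite[Theorem A]{Ard}.

\begin{MainThm}[Ardakov]\label{MainA}
For every $p$-valuable group $G$, these formulas define maps
\[ \coprod_{N \text{ isolated}} \Spec^f(kZ_N) \;\overset{\Theta}{\underset{\Psi}{\rightleftarrows}}\; \Spec(kG), \]
and the image of $\Theta$ consists of completely prime ideals. Moreover,
\begin{enumerate}[{(}a{)}]
\item $\Psi \circ \Theta$ is the identity, and
\item if $G$ is nilpotent, then $\Theta \circ \Psi$ is also the identity.
\end{enumerate}
\end{MainThm}

In particular, all primes of $kG$ are completely prime when $G$ is nilpotent. We finish the proof in \S\ref{PfA}. The results that it quotes are classical, and are stated in \S\ref{Lazard} and \S\ref{Noeth}. Nothing from \cite{Ard} or from its companion \cite{ArdC} is assumed.

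\subsection{Control by the centre}
A closed subgroup $H$ \emph{controls} a right ideal $I$ of $kG$ if $I = (I \cap kH)kG$. There is always a smallest such subgroup, the \emph{controller} $I^\chi$; see \S\ref{Controller}. The difficult part of Theorem \ref{MainA} is the analogue of a theorem of Zalesskii \cite{Zal}: if $G$ is nilpotent and $P$ is a faithful prime, then $P^\chi$ is central. In \S\ref{Zalesskii} we deduce it from

\begin{MainThm}\label{MainB}
Let $G$ be a $p$-valuable group with centre $Z$, and let $\varphi$ be a continuous automorphism of $G$ which acts trivially on $G/Z$. If $P$ is a faithful prime of $kG$ with $\varphi(P) = P$, then some positive power of $\varphi$ fixes $P^\chi$ pointwise.
\end{MainThm}

This is a sharper form of \cite[Theorem B]{Ard}, where the conclusion is that $P^\chi \neq G$ for certain $\varphi$ of infinite order. For abelian $G$ it is contained in \cite[Theorem 8.1]{Ard}. All of these results are modelled on \cite[Theorem D]{Ros}.

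\subsection{The key step}
From now on, the letter $q$ ranges over the powers $1, p, p^2, \ldots$ of $p$.

\begin{MainThm}\label{MainC}
Let $B$ be a prime Noetherian ring of characteristic $p$. Let $y_1, \ldots, y_m$ be central elements of $B$ which lie in the Jacobson radical and are not all zero, and let $\fa$ be the ideal they generate. Then there is a non-zero vector $(\mu_1, \ldots, \mu_m) \in \Fp^m$ such that, for all $x_1, \ldots, x_m \in B$,
\[ \sum_{i=1}^m y_i^q x_i \in \fa^{2q} \ \text{ for all } q \qquad \Longrightarrow \qquad \sum_{i=1}^m \mu_i x_i = 0. \]
\end{MainThm}

To obtain Theorem \ref{MainB}, we expand $\varphi^q(x) - x$ to first order for $x \in P \cap kP^\chi$. This produces relations of the above shape in $B = kG/P$, in which the $x_i$ are derivatives of $x$. Theorem \ref{MainC} then yields a derivation that preserves $P \cap kP^\chi$, and this is incompatible with the minimality of $P^\chi$.

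\subsection{Comparison with earlier work}
To our knowledge, the only previous proof of Theorem \ref{MainA} is the one in \cite{Ard}. Its methods also underlie the later control theorems for abelian-by-procyclic groups \cite{J1} and in characteristic zero \cite{J2,J3,JW}. The present argument is simpler in four respects.
\begin{itemize}
\item In \cite[\S 3]{Ard}, a non-commutative valuation on the ring of quotients of $kG/P$ is built from microlocalisation and maximal orders, and in \cite[\S 7]{Ard} derivations are obtained as limits with respect to it. We stay inside $kG/P$ and use only the powers of $\fa$.
\item The logarithms of automorphisms and the Mahler expansions of \cite[\S\S 4, 6]{Ard} give way to the single congruence of Lemma \ref{Expansion}.
\item The possibility that $P \cap kP^\chi$ is not prime is handled in \cite[\S 5]{Ard} by non-splitting primes, essential decompositions and orbital soundness. We differentiate in $kP^\chi$ but apply Theorem \ref{MainC} in the prime ring $kG/P$. The resulting form of Theorem \ref{MainB} makes those notions unnecessary.
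\item Complete primeness is reduced to the fact that $K[[G/Z]]$ is a domain for every field $K \supseteq k$, so no comparison of filtrations is required.
\end{itemize}

Several ideas are borrowed. The plan of extracting a derivation from the automorphisms $\varphi^q$ is Ardakov's, as is the use of a valuation on the centre to prove complete primeness. Frobenius powers play a similar role in Chai's rigidity theorem for formal groups \cite{Chai}. Proposition \ref{Controller} is due to Ardakov \cite{ArdC}; we prove it by the usual partition of unity argument for induced representations. Lemma \ref{Restrict}(a) is standard, and appears in \cite[\S 5.4]{Ard}. The additive polynomials of \S\ref{PfC} are classical \cite{Ore}. They take the place of the matrix inverted in \cite[\S 7.10]{Ard}, and Jones \cite[\S 2.3]{J1} has already applied additive polynomials to Mahler expansions, in combination with a non-commutative valuation. Lemma \ref{Cancel} adapts a familiar commutative test for integral dependence; compare \cite[\S 6.8]{HS}. Our contribution is Theorem \ref{MainC} and the way it is used.

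\section{Preliminaries}

\subsection{$p$-valuable groups}\label{Lazard}
A $p$-valuable group $G$ is a topologically finitely generated pro-$p$ group, and its closed subgroups are $p$-valuable. We need three further facts from \cite{Laz}.
\begin{enumerate}
\item[(L1)] If $g,h \in G$ and $g^p = h^p$, then $g = h$ \cite[III.2.1.4]{Laz}.
\item[(L2)] Every closed normal subgroup $N$ has finite index in a closed normal subgroup $N'$ such that $G/N'$ is $p$-valuable, namely $N' = G \cap \Sat(N)$. In particular, $G/N$ is $p$-valuable if $N$ is isolated \cite[III.3.3.2.4, IV.3.4.1, IV.3.4.2]{Laz}.
\item[(L3)] For every field $K$ of characteristic $p$, the local ring $KG$ is a Noetherian domain. Indeed, by \cite[III.2.3.3]{Laz} and extension of scalars, it has a complete filtration whose graded ring is the enveloping algebra of a finite dimensional Lie algebra.
\end{enumerate}
In a pro-$p$ group, the $n$-th power map is bijective when $p \nmid n$. So by (L1) it is injective on $G$ for every $n \geq 1$. Applying this to $g$ and $hgh^{-1}$, we find that
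\begin{equation}\label{Roots}
\text{if $g^n$ commutes with $h$ for some $n \geq 1$, then $g$ commutes with $h$.}
\end{equation}
Thus the centre of $G$ is isolated. Also, $G$ is torsion-free, so each closed abelian subgroup is isomorphic to $\Zp^m$ for some $m \geq 0$.

\subsection{Noetherian rings}\label{Noeth}
Besides Nakayama's lemma and Hilbert's basis theorem, we use the following.
\begin{enumerate}
\item[(N1)] A proper ideal of a Noetherian ring has finitely many minimal primes, and it contains a power of their intersection \cite[Chapter 2]{MR}.
\item[(N2)] (Goldie) A non-zero two-sided ideal of a prime Noetherian ring contains a regular element, that is, a non-zero-divisor \cite[Proposition 2.3.5]{MR}.
\item[(N3)] A commutative Noetherian local domain admits an injective local homomorphism to a discrete valuation ring. See \cite[Proposition 7.1.7]{EGA}; if the domain is a field $F$, take $F[[t]]$.
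\end{enumerate}

\subsection{Duality}\label{Duality}
For a profinite set $X$, let $C(X)$ be the algebra of locally constant functions $X \to k$. Then $kG$ is the linear dual of $C(G)$, with $\langle g, f \rangle = f(g)$ for $g \in G$. It is a linearly compact vector space, in which $G$ spans a dense subspace. Taking annihilators, denoted by $\perp$, gives a bijection between closed subspaces of $kG$ and subspaces of $C(G)$.

By (L3), every right ideal of $kG$ is the image of a continuous linear map $(kG)^n \to kG$. Hence \emph{every right ideal is closed}. For example, if $N$ is a closed normal subgroup, then $(N-1)kG$ is the kernel of $kG \to k[[G/N]]$, because both have annihilator $C(G/N)$.

The algebra $C(G)$ acts on $kG$ by the continuous operators
\[ \langle f \cdot x, f' \rangle := \langle x, ff' \rangle, \qquad\text{so that}\qquad f \cdot g = f(g)g \quad \text{for } g \in G. \]
For a closed subgroup $H$, we regard $C(H \backslash G)$ as the algebra of those $f \in C(G)$ which are constant on every coset $Hg$.

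\subsection{The controller subgroup}\label{Controller}
For a right ideal $I$ of $kG$, define
\[ \cA(I) := \{ f \in C(G) : f \cdot I \subseteq I \} = \{ f \in C(G) : f I^\perp \subseteq I^\perp \}. \]

\begin{prop}
Let $I$ be a right ideal of $kG$.
\begin{enumerate}[{(}a{)}]
\item A closed subgroup $H$ controls $I$ if and only if $C(H \backslash G) \subseteq \cA(I)$.
\item There is a closed subgroup $I^\chi$ such that $\cA(I) = C(I^\chi \backslash G)$.
\end{enumerate}
Consequently, $H$ controls $I$ if and only if $H \supseteq I^\chi$.
\end{prop}

\begin{proof}
(a) Let $J = (I \cap kH)kG \subseteq I$. Elements of $C(H \backslash G)$ act on $kG$ by left $kH$-linear maps, so they preserve $J$. This proves one implication.

Now suppose that $C(H \backslash G) \subseteq \cA(I)$ and let $f \in J^\perp$; we must show that $f \in I^\perp$. The restrictions to $H$ of the members of $I^\perp$ form a subspace of $C(H)$ whose annihilator in $kH$ is $I \cap kH$. So every function in $C(H)$ that kills $I \cap kH$ is such a restriction. This applies to $h \mapsto f(hg)$ for each $g \in G$. Since $I^\perp$ is stable under right translation, there is $f_g \in I^\perp$ which agrees with $f$ on $Hg$.

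The set where $f \neq f_g$ is compact, so its image in $H \backslash G$ misses a clopen neighbourhood of the point $Hg$. Refine the resulting cover of $H \backslash G$ to a finite clopen partition, with characteristic functions $e_j$. Then $e_j f = e_j f_{g_j}$ for suitable $g_j \in G$, and therefore $f = \sum_j e_j f_{g_j} \in I^\perp$.

(b) The unital subalgebra $\cA(I)$ is stable under right translation, because $I^\perp$ is. So the relation ``$f(g) = f(g')$ for all $f \in \cA(I)$'' is a closed right invariant equivalence relation on $G$, and its classes are the right cosets of a closed subgroup $I^\chi$. Thus $\cA(I)$ is a subalgebra of $C(I^\chi \backslash G)$ which separates points. The characteristic function of a level set of $f \in \cA(I)$ is a polynomial in $f$, so it lies in $\cA(I)$. By compactness, every clopen subset of $I^\chi \backslash G$ is a finite union of finite intersections of such level sets. Hence $\cA(I) = C(I^\chi \backslash G)$.
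\end{proof}

Since $I^\chi$ is the smallest closed subgroup that controls $I$, any continuous automorphism $\varphi$ of $G$ with $\varphi(I) = I$ satisfies $\varphi(I^\chi) = I^\chi$. In particular, $I^\chi$ is normal if $I$ is two-sided.

\section{Frobenius powers in a prime Noetherian ring}

In this section $B$, $y_1, \ldots, y_m$ and $\fa$ are as in Theorem \ref{MainC}.

\subsection{Cancellation}\label{Cancel}
The next lemma is our substitute for a valuation on $B$.

\begin{lem}
Let $D \geq 1$, and let $\delta \in B$ be a central element such that $\delta^q \notin \fa^{qD+1}$ for all $q$. If $x \in B$ satisfies $\delta^q x \in \fa^{qD+q}$ for all $q$, then $x = 0$.
\end{lem}

\begin{proof}
Since $\delta$ is central, the elements $x$ with this property form a two-sided ideal. Suppose that it is non-zero. By (N2) it contains a regular element $x$.

We run the Artin--Rees argument for the right ideal $xB$. The ring $\bigoplus_{n \geq 0} \fa^n t^n \subseteq B[t]$ is generated over $B$ by the central elements $y_i t$, so it is Noetherian. Its right ideal $\bigoplus_n (xB \cap \fa^n)t^n$ is therefore generated in degrees at most $c$ for some $c$, which gives
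\[ xB \cap \fa^n \subseteq x \fa^{n-c} \quad \text{for all } n \geq c. \]
For $q > c$ we obtain $x\delta^q \in xB \cap \fa^{qD+q} \subseteq x\fa^{qD+1}$. Cancelling $x$ gives $\delta^q \in \fa^{qD+1}$, a contradiction.
\end{proof}

\subsection{Proof of Theorem \ref{MainC}}\label{PfC}
For $v \in \Fp^m$, put $y_v := \sum_i v_i y_i$ and let $Y_v$ be its class in $\fa/\fa^2$. The $Y_v$ generate a commutative subring $S$ of $\gr B = \bigoplus_n \fa^n/\fa^{n+1}$. If they were all nilpotent, then $\fa^n = \fa^{n+1}$ for large $n$, and so $\fa^n = 0$ by Nakayama's lemma. This is impossible, because $B$ is prime and $\fa \neq 0$. Hence $S$ has a prime ideal $\fq$ such that $\{v : Y_v \in \fq\}$ is a proper subspace of $\Fp^m$. Choose a non-zero linear form $\mu(v) = \sum_i \mu_i v_i$ which vanishes on this subspace, and set
\[ D := p^{m-1}, \qquad \delta := \prod_{\mu(v) = 1} y_v \in \fa^D. \]
The class of $\delta$ in $\fa^D/\fa^{D+1}$ is a product of elements of $S \setminus \fq$, so it is not nilpotent. Thus $\delta^q \notin \fa^{qD+1}$ for all $q$.

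For a subspace $W$ of $\Fp^m$, consider the polynomial $F_W(T) := \prod_{w \in W} (T + y_w)$ over the centre of $B$. It involves only the monomials $T^{p^j}$. Indeed, $F_0(T) = T$, and if the claim holds for $W$ and $v \notin W$, then
\[ F_{W + \Fp v}(T) = \prod_{\lambda \in \Fp} \big(F_W(T) + \lambda F_W(y_v)\big) = F_W(T)^p - F_W(y_v)^{p-1} F_W(T). \]
Now $F := F_{\ker \mu}$ is a product of $D$ factors $T + y_w$ with $y_w \in \fa$, so
\[ F(T) = \sum_{j=0}^{m-1} c_j T^{p^j} \quad\text{with $c_j \in \fa^{D - p^j}$ central}. \]
The map $v \mapsto F(y_v)$ is $\Fp$-linear, vanishes on $\ker\mu$, and takes the value $\delta$ when $\mu(v) = 1$. Hence $F(y_i) = \mu_i \delta$ for each $i$.

Suppose that $\sum_i y_i^q x_i \in \fa^{2q}$ for all $q$. Since $\mu_i^q = \mu_i$, we get
\[ \delta^q \sum_i \mu_i x_i = \sum_i F(y_i)^q x_i = \sum_j c_j^q \sum_i y_i^{qp^j} x_i \in \sum_j \fa^{q(D-p^j) + 2qp^j} \subseteq \fa^{qD+q} \]
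for all $q$. Therefore $\sum_i \mu_i x_i = 0$ by Lemma \ref{Cancel}. \qed

\section{Central automorphisms and the controller}

\subsection{A first-order expansion}\label{Expansion}
Let $L$ be a $p$-valuable group. Write $L^{\mathrm{ab}}/p^2$ for its largest abelian profinite quotient of exponent dividing $p^2$, which is a finite group. Let $\varphi$ be a continuous automorphism of $L$ which acts trivially both on $L/Z(L)$ and on $L^{\mathrm{ab}}/p^2$.

The map $\psi(g) := \varphi(g)g^{-1}$ takes central values, so it is a continuous homomorphism, and it commutes with $\varphi$. Its image $A$ is a closed $\varphi$-stable subgroup of $Z(L)$. Choose a $\Zp$-basis $a_1, \ldots, a_m$ of $A$ and put $y_i := a_i - 1$, so that $kA = k[[y_1, \ldots, y_m]]$. Define continuous homomorphisms $f_i : L \to \Fp \subseteq k$ by
\[ \psi(g) \equiv a_1^{f_1(g)} \cdots a_m^{f_m(g)} \mod A^p. \]
By construction, $(f_1, \ldots, f_m) : L \to \Fp^m$ is surjective.

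\begin{lem}
For all $x \in kL$ and all $q$,
\[ \varphi^q(x) \equiv x + \sum_{i=1}^m y_i^q \, (f_i \cdot x) \mod (y_1, \ldots, y_m)^{2q} kL. \]
\end{lem}

\begin{proof}
Both sides are linear and continuous in $x$, and ideals are closed. So we may assume that $x = g \in L$.

Let $u \in \End(A)$ be the restriction of $\varphi$. Since $\psi$ induces a $\varphi$-equivariant surjection $L^{\mathrm{ab}}/p^2 \to A/A^{p^2}$, we have $u \in 1 + p^2 \End(A)$. Write $q = p^r$. By telescoping, $\varphi^q(g)g^{-1}$ is the image of $\psi(g)$ under the endomorphism
\[ 1 + u + \cdots + u^{q-1} = \prod_{s=0}^{r-1} \big(1 + u^{p^s} + \cdots + u^{(p-1)p^s}\big). \]
Each factor lies in $p + p^2\End(A)$, so the product lies in $q(1 + p\End(A))$. Hence
\[ \varphi^q(g) = a^q g \quad\text{for some } a \in \psi(g)A^p. \]
In the commutative ring $kA$ we have $a \equiv 1 + \sum_i f_i(g) y_i$ modulo $(y_1, \ldots, y_m)^2$. Raise this to the $q$-th power and multiply by $g$. Since $f_i(g)^q g = f_i(g) g = f_i \cdot g$, the lemma follows.
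\end{proof}

\subsection{Proof of Theorem \ref{MainB}}\label{PfB}
Put $L := P^\chi$ and $I := P \cap kL$. Then $\varphi(L) = L$ and $P = IkG$. A closed subgroup of $L$ that controls $I$ also controls $P$, and hence equals $L$. By Proposition \ref{Controller} for the group $L$, it follows that $\cA(I)$ consists of the constant functions on $L$.

After replacing $\varphi$ by a positive power, we may assume that it acts trivially on $L^{\mathrm{ab}}/p^2$. Then \S\ref{Expansion} applies to $\varphi|_L$, with $A \subseteq Z \cap L$. We claim that $A = 1$, which means that $\varphi$ fixes $L$ pointwise.

Suppose instead that $m \geq 1$. Let $B := kG/P$, and denote images in $B$ by a bar. The elements $\overline{y_i}$ are central and lie in the Jacobson radical of $B$. They are non-zero because $P$ is faithful. Let $\fa$ be the ideal they generate, and let $(\mu_1, \ldots, \mu_m) \neq 0$ be the vector given by Theorem \ref{MainC}. If $x \in I$, then $\varphi^q(x) - x \in P$, so Lemma \ref{Expansion} gives
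\[ \sum_{i=1}^m \overline{y_i}^{\,q} \; \overline{f_i \cdot x} \in \fa^{2q} \quad\text{for all } q. \]
By Theorem \ref{MainC}, the function $f := \sum_i \mu_i f_i$ satisfies $f \cdot x \in P \cap kL = I$. As $f$ does not depend on $x$, it belongs to $\cA(I)$. But $f$ maps $L$ onto $\Fp$, so it is not constant. This contradiction proves the claim. \qed

\section{The prime spectrum}

\subsection{Restriction to a normal subgroup}\label{Restrict}
\begin{lem}
Let $P$ be a prime ideal of $kG$, let $H$ be a closed normal subgroup of $G$, and let $Q_1, \ldots, Q_n$ be the primes of $kH$ minimal over $P \cap kH$.
\begin{enumerate}[{(}a{)}]
\item $P \cap kH = Q_1 \cap \cdots \cap Q_n$.
\item If $G$ is nilpotent and $P$ is faithful, then each $Q_i$ is faithful.
\end{enumerate}
\end{lem}

\begin{proof}
(a) Conjugation by $G$ permutes the $Q_i$, so it preserves $J := \bigcap_i Q_i$. The closed right ideal $JkG$ is thus stable under left multiplication by $G$, and so it is two-sided. By (N1), $J^r \subseteq P$ for some $r$. Hence $(JkG)^r = J^r kG \subseteq P$, and $J \subseteq P$ because $P$ is prime.

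(b) The stabiliser $U$ of $Q_i$ has finite index in $G$ and normalises $Q_i^\dag$. Suppose that $1 \neq z \in Q_i^\dag$. If $z$ fails to commute with some element of $U$, replace $z$ by their commutator, which is again a non-trivial element of $Q_i^\dag$. This process stops because $G$ is nilpotent. So we may assume that $z$ commutes with $U$, and then $z$ is central in $G$ by \eqref{Roots}.

As $P$ is faithful, $z-1$ is a non-zero central element of the prime ring $kG/P$, and it is therefore regular there. By (a), $(z-1) \prod_{j \neq i} Q_j \subseteq P$, where an empty product means $kH$. Hence $\prod_{j \neq i} Q_j \subseteq P \cap kH \subseteq Q_i$. This is impossible, since the prime $Q_i$ contains no other $Q_j$.
\end{proof}

\subsection{The analogue of Zalesskii's theorem}\label{Zalesskii}
\begin{thm}
If $G$ is a nilpotent $p$-valuable group and $P$ is a faithful prime of $kG$, then the centre of $G$ controls $P$.
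\end{thm}

\begin{proof}
Suppose that the normal subgroup $H := P^\chi$ is not central. Let $Z_j(G)$ be the first term of the upper central series which does not centralise $H$, and pick $g \in Z_j(G)$ with $C_H(g) \neq H$. For every $h \in H$,
\[ ghg^{-1}h^{-1} \in H \cap Z_{j-1}(G) \subseteq Z(H), \]
so conjugation by $g$ acts trivially on $H/Z(H)$.

By Lemma \ref{Restrict}, $P \cap kH = Q_1 \cap \cdots \cap Q_n$ for certain faithful primes $Q_i$ of $kH$, which are permuted by $g$. Some positive power of $g$ stabilises each $Q_i$. By Theorem \ref{MainB} for the group $H$, a further power of $g$ centralises $Q_i^\chi$. Therefore $Q_i^\chi \subseteq C_H(g)$ by \eqref{Roots}.

Thus $C_H(g)$ controls every $Q_i$. The criterion in Proposition \ref{Controller}(a) passes to intersections, so $C_H(g)$ controls $P \cap kH$. It then controls $P = (P \cap kH)kG$, contrary to the minimality of $H$.
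\end{proof}

\subsection{Primes extended from the centre}\label{Extended}
Nilpotence plays no part in the next result, which is \cite[Theorem 8.6]{Ard}.

\begin{thm}
Let $G$ be a $p$-valuable group with centre $Z$, and let $Q$ be a prime ideal of $kZ$. Then
\begin{enumerate}[{(}a{)}]
\item $QkG \cap kZ = Q$ and $(QkG)^\dag = Q^\dag$, and
\item $QkG$ is completely prime.
\end{enumerate}
\end{thm}

\begin{proof}
The group $\overline{G} := G/Z$ is $p$-valuable by \eqref{Roots} and (L2). If $\fm$ is the maximal ideal of $kZ$, then $kG/\fm kG = k\overline{G}$. Like every surjection of profinite groups, $G \to \overline{G}$ has a continuous set-theoretic section. This gives a $Z$-equivariant isomorphism $C(G) \cong C(Z) \otimes_k C(\overline{G})$. Choosing a basis $\Lambda$ of $C(\overline{G})$ and dualising, we obtain an isomorphism of $kZ$-modules
\begin{equation}\label{Product}
kG \cong \prod_\Lambda kZ, \qquad\text{under which}\qquad JkG \cong \prod_\Lambda J
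\end{equation}
for every ideal $J$ of $kZ$, since $J$ is finitely generated.

(a) The annihilator of the $kZ$-module $kG/QkG$ is $QkG \cap kZ$, and by \eqref{Product} it is also $Q$. If $g - 1 \in QkG \subseteq \fm kG$, then $g$ has trivial image in $\overline{G}$. So $g \in Z$, and $g - 1 \in QkG \cap kZ = Q$.

(b) By (N3), there is a local embedding of $kZ/Q$ in a discrete valuation ring $V$, with uniformiser $t$ and residue field $K \supseteq k$, say. Let $J_n$ be the preimage of $t^nV$ in $kZ$. Then $J_1 = \fm$ and $\bigcap_n J_n = Q$, and the graded $k$-algebra $S := \bigoplus_{n \geq 0} J_n/J_{n+1}$ embeds in $\gr V \cong K[t]$.

The ideals $J_n kG$ form a ring filtration of $kG$, and their intersection is $QkG$ by \eqref{Product}. It therefore suffices to show that the associated graded ring is a domain. Since $kZ$ is central, multiplication induces a ring homomorphism
\[ S \otimes_k k\overline{G} \longrightarrow \bigoplus_{n \geq 0} J_n kG / J_{n+1} kG. \]
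Under \eqref{Product}, its degree $n$ part is the natural map $(J_n/J_{n+1}) \otimes_k \prod_\Lambda k \to \prod_\Lambda J_n/J_{n+1}$. This is bijective, because $J_n/J_{n+1}$ is finite dimensional. Finally, the natural ring homomorphism $K \otimes_k k\overline{G} \to K\overline{G}$ is injective, being the map $K \otimes_k \prod_\Lambda k \to \prod_\Lambda K$. So
\[ S \otimes_k k\overline{G} \subseteq K[t] \otimes_k k\overline{G} \subseteq (K\overline{G})[t], \]
and the last ring is a domain by (L3).
\end{proof}

\subsection{Proof of Theorem \ref{MainA}}\label{PfA}
We first check that $\Psi$ is well defined. Let $P \in \Spec(kG)$. Then $N := P^\dag$ is a closed normal subgroup; let $N'$ be as in (L2). By Lemma \ref{Restrict}(a), $kN'/(P \cap kN')$ is a semiprime quotient of $k[N'/N]$. The augmentation ideal of the finite $p$-group $N'/N$ is nilpotent, so it vanishes in this quotient. Hence $N' \subseteq P^\dag = N$, and $N$ is isolated. Since $P$ contains $\ker \pi_N = (N-1)kG$, its image $\pi_N(P)$ is a faithful prime of $k[[G/N]]$. Its intersection $\Psi(P)$ with the central subring $kZ_N$ is thus a faithful prime of $kZ_N$.

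(a) Let $N$ be any isolated subgroup and let $Q \in \Spec^f(kZ_N)$. By (L2), we may apply Theorem \ref{Extended} to $G/N$. It shows that $\Theta(Q)$ is completely prime, that $\Theta(Q)^\dag = N$, and that
\[ \Psi(\Theta(Q)) = Q\,k[[G/N]] \cap kZ_N = Q. \]

(b) Let $G$ be nilpotent, let $P \in \Spec(kG)$ and put $N := P^\dag$. Theorem \ref{Zalesskii}, applied to the faithful prime $\pi_N(P)$, gives $\pi_N(P) = \Psi(P)\,k[[G/N]]$. Taking preimages in $kG$, we conclude that $P = \Theta(\Psi(P))$. \qed

\begin{thebibliography}{99}

\bibitem{Ard} K. Ardakov, \emph{Prime ideals in nilpotent Iwasawa algebras}, Invent. Math. \textbf{190} (2012), 439--503; arXiv:1108.0371.

\bibitem{ArdC} K. Ardakov, \emph{The controller subgroup of one-sided ideals in completed group rings}, Contemp. Math. \textbf{562} (2012), 11--26.

\bibitem{AB} K. Ardakov and K. A. Brown, \emph{Ring-theoretic properties of Iwasawa algebras: a survey}, Doc. Math., Extra Volume Coates (2006), 7--33.

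\bibitem{Chai} C.-L. Chai, \emph{A rigidity result for $p$-divisible formal groups}, Asian J. Math. \textbf{12} (2008), 193--202.

\bibitem{EGA} A. Grothendieck, \emph{\'El\'ements de g\'eom\'etrie alg\'ebrique II}, Publ. Math. IH\'ES \textbf{8} (1961).

\bibitem{HS} C. Huneke and I. Swanson, \emph{Integral closure of ideals, rings, and modules}, London Math. Soc. Lecture Note Ser. 336, Cambridge University Press, 2006.

\bibitem{J1} A. Jones, \emph{Completed group algebras of abelian-by-procyclic groups}, arXiv:1811.12842.

\bibitem{J2} A. Jones, \emph{A control theorem for primitive ideals in Iwasawa algebras}, arXiv:1909.07857.

\bibitem{J3} A. Jones, \emph{Primitive ideals in rational, nilpotent Iwasawa algebras}, arXiv:2102.04165.

\bibitem{JW} A. Jones and W. Woods, \emph{New directions in the study of prime ideals in rational, nilpotent Iwasawa algebras}, arXiv:2603.26626.

\bibitem{Laz} M. Lazard, \emph{Groupes analytiques $p$-adiques}, Publ. Math. IH\'ES \textbf{26} (1965), 5--219.

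\bibitem{MR} J. C. McConnell and J. C. Robson, \emph{Noncommutative Noetherian rings}, Grad. Stud. Math. 30, American Mathematical Society, 2001.

\bibitem{Ore} O. Ore, \emph{On a special class of polynomials}, Trans. Amer. Math. Soc. \textbf{35} (1933), 559--584.

\bibitem{Ros} J. E. Roseblade, \emph{Prime ideals in group rings of polycyclic groups}, Proc. London Math. Soc. (3) \textbf{36} (1978), 385--447.

\bibitem{Zal} A. E. Zalesskii, \emph{Irreducible representations of finitely generated nilpotent torsion-free groups}, Mat. Zametki \textbf{9} (1971), 199--210.

\end{thebibliography}

\end{document}
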